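# A short proof that D(μ) has a rational symbol exactly when μ is finitely atomic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Rydhe proved that the de Branges–Rovnyak symbol $B$ of a Dirichlet-type space $\mathcal D(\mu)$ is rational if and only if $\mu$ is finitely atomic, if and only if the shift has a defect operator of finite rank. In that case the number of atoms, the rank of the defect, and the rank and degree of $B$ coincide. We prove this directly from the definition of the norm. Writing the reproducing kernel in two ways gives a linear equation in $L^2(\mu)$, and Cramer's rule finishes the proof. The argument also gives a formula for $B$ that is valid for every $\mu$.

## 1. The theorem

Let $\mu$ be a finite positive Borel measure on the closed unit disc $\overline{\mathbb D}$. For $f\in H^2$ and $\lambda\in\overline{\mathbb D}$ put

$$Q_\lambda f(z)=\frac{f(z)-f(\lambda)}{z-\lambda},\qquad D_\lambda(f)=\|Q_\lambda f\|_{H^2}^2\in[0,\infty].$$

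For $\lambda$ on the unit circle $\mathbb T$, the value $f(\lambda)$ is the radial limit, and $D_\lambda(f)=\infty$ if this limit does not exist. The space $\mathcal D(\mu)$ of Richter [Ri] and Aleman [Al] is the reproducing kernel Hilbert space of all $f\in H^2$ with

$$\|f\|^2=\|f\|_{H^2}^2+\int D_\lambda(f)\,d\mu(\lambda)<\infty .$$

Let $K_w$ be its reproducing kernel, let $T$ be multiplication by $z$, and put $\Delta=T^*T-I$.

A *symbol* of $\mathcal D(\mu)$ is an analytic function $B$ from $\mathbb D$ to the closed unit ball of $\ell^2$ (or of any separable Hilbert space) such that $B(0)=0$ and

$$K_w(z)=\frac{1-\langle B(z),B(w)\rangle}{1-z\bar w}.\tag{1}$$

This is the meaning of the equality $\mathcal D(\mu)=\mathcal H[B]$.

The *rank* of $B$ is $\dim\operatorname{span}B(\mathbb D)$. Equivalently, it is the least number of nonzero components of a function giving the same kernel. We call $B$ *rational* if $B=P/q$, where $P$ is a vector-valued polynomial and $q\neq0$ is a scalar polynomial. Its *degree* is the least possible value of $\max(\deg P,\deg q)$, and $\deg B=\infty$ if $B$ is not rational. All dimensions and cardinalities below take values in $\{0,1,2,\dots,\infty\}$.

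**Theorem 1** (Luo–Rydhe [LR, Theorem 1.1]). *If $\mathcal D(\mu)=\mathcal H[B]$, then*

$$\#\operatorname{supp}\mu=\operatorname{rank}\Delta=\operatorname{rank}B=\deg B .$$

*In particular, the following are equivalent:*

1. *$\mu$ is finitely atomic;*
2. *$\operatorname{rank}\Delta<\infty$;*
3. *$B$ is rational.*

*When they hold, $\mu=\sum_{j=1}^n c_j\delta_{\lambda_j}$ with $c_j>0$, distinct $\lambda_j\in\overline{\mathbb D}$, and $n=\operatorname{rank}\Delta=\operatorname{rank}B=\deg B$.*

### Earlier proofs

The rank one case is due to Sarason [Sa2] and Chevrot–Guillot–Ransford [CGR] for measures on $\mathbb T$, and to El-Fallah, Kellay, Klaja, Mashreghi and Ransford [EKKMR] for measures on $\overline{\mathbb D}$. Chavan, Ghara and Reza [ChGR, Section 6] treated finite rank for measures on $\mathbb T$. Joshi and Sholapurkar [JS] gave another treatment of the equivalence of the first two conditions and of the rank one case.

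The only proof of the whole theorem that I know is the one in [LR]. It uses four substantial inputs:

- the model theory of expansive operators [LGR, Theorem 4.6 and Lemma 5.1], to get $\operatorname{rank}B=\operatorname{rank}\Delta$;
- the Aleman–Malman theorem [AM, Theorem 5.2] that a finite rank $\mathcal H[B]$ is shift invariant exactly when $\log(1-\|B\|^2)\in L^1(\mathbb T)$;
- the theorem of Luo, Gu and Richter [LGR, Theorem 1.2] that $\deg B$ is the dimension of the smallest $T^*$-invariant subspace $\mathcal N$ containing $\operatorname{ran}\Delta$;
- a decomposition $\mathcal H[B]=\varphi H^2\oplus\mathcal N$ with rational $\varphi$ [LR, Lemma 3.2], which needs an index lemma for invariant subspaces and further results of [LGR].

### What is new

Section 2 proves Theorem 1 without any of these inputs, and without reproving them. It uses only elementary Hilbert space facts and Cramer's rule. It needs no invariant subspaces, no outer mate, and no density of polynomials.

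The starting identities are known. Identity (4) goes back to [Ri, Al]. Identity (6) is a form of the kernel formula in Shimorin's model [Sh], which is used in [LGR, Section 4] to realize $B$ as a transfer function on the whole space. Obtaining a denominator as a determinant is standard, and also occurs in [LGR].

The simplification is to restrict (6) to the support of $\mu$. There the shift becomes a known multiplication operator, and (6) becomes a closed linear system with one unknown for each atom. This gives both the rank of $B$ and an upper bound for its degree. The elementary inequality $\operatorname{rank}B\le\deg B$ then replaces the whole converse argument of [LR].

Section 3 and the appendix are not needed for Theorem 1. Section 3 computes $B$ from $\mu$. The appendix gives short proofs of the other two theorems stated in the introduction of [LR].

## 2. Proof of Theorem 1

Write $\mathcal H=\mathcal D(\mu)$ and $n=\#\operatorname{supp}\mu$. We prove

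$$n=\operatorname{rank}\Delta=\operatorname{rank}B\le\deg B\le n.\tag{2}$$

### Step 1. Rank is at most degree

Suppose $B=P/q$. A vector is orthogonal to all values of $B$ exactly when it is orthogonal to all coefficients of $P$. So these coefficients span the space $\operatorname{span}B(\mathbb D)$. The constant coefficient is $q(0)B(0)=0$, and hence

$$\operatorname{rank}B\le\deg B.\tag{3}$$

This is trivial if $B$ is not rational.

If $B'$ is another symbol, then by (1) the map $B(z)\mapsto B'(z)$ extends to a linear isometry between the spans of the values. Applying it to the coefficients of $P$ turns a representation $P/q$ of $B$ into one of $B'$. Thus all symbols have the same rank and the same degree.

### Step 2. The defect operator

Whenever $f(\lambda)$ exists, we have

$$Q_\lambda(zf)=f(\lambda)+zQ_\lambda f,\qquad f(\lambda)=f(0)+\lambda\,(Q_\lambda f)(0).$$

Therefore

$$D_\lambda(zf)=|f(\lambda)|^2+D_\lambda(f),\qquad |f(\lambda)|^2\le2|f(0)|^2+2D_\lambda(f).$$

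The inequality shows that the restriction map

$$J:\mathcal H\to L^2(\mu),\qquad (Jf)(\lambda)=f(\lambda),$$

is bounded. Integrating the equality gives $\|Tf\|^2=\|f\|^2+\|Jf\|^2$, that is,

$$T^*T=I+J^*J.\tag{4}$$

It also gives $D_\lambda(f)\le D_\lambda(zf)$ for all $f\in H^2$. So every function in $\mathcal H$ that vanishes at $0$ lies in $T\mathcal H$.

If $\operatorname{supp}\mu$ contains $k$ distinct points, then $J$ is injective on the polynomials of degree less than $k$. Hence $\operatorname{rank}J\ge n$. If $n$ is finite, then also $\operatorname{rank}J\le\dim L^2(\mu)=n$. Since $\Delta=J^*J$,

$$\operatorname{rank}\Delta=\operatorname{rank}J=n.\tag{5}$$

### Step 3. The kernel, written in two ways

Since $Q_\lambda1=0$, we have $\langle f,1\rangle=f(0)$ for all $f\in\mathcal H$. Thus $T^*1=0$ and $K_w(0)=1$. For $w\ne0$ we may therefore write $K_w=1+\bar wTh_w$ with $h_w\in\mathcal H$.

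Apply $T^*$ and use $T^*K_w=\bar wK_w$. This gives $K_w=T^*Th_w$. Put $y_w=Jh_w$. By (4),

$$\boxed{\,1+\bar w\,Th_w\;=\;K_w\;=\;h_w+J^*y_w\,}\tag{6}$$

We use (6) twice. On $L^2(\mu)$, let $M$ be multiplication by $\lambda$ and let $A=I+JJ^*$. Since $JT=MJ$, applying $J$ to (6) gives

$$1+\bar wMy_w=JK_w=Ay_w.\tag{7}$$

As $A\ge I$ and $\|\bar wM\|<1$, the operator $A-\bar wM$ is invertible, and $y_w=(A-\bar wM)^{-1}1$.

Next, eliminating $h_w$ from (6) gives $(I-\bar wT)K_w=1-\bar wTJ^*y_w$. Evaluate at $z\neq0$ and use (7):

$$1-(1-z\bar w)K_w(z)=z\bar w\,\langle y_w,JK_z\rangle=z\bar w\,\langle y_w,Ay_z\rangle.\tag{8}$$

Define

$$\beta(z)=z\;\overline{A^{1/2}(A-\bar zM)^{-1}1}\in L^2(\mu),\qquad z\in\mathbb D,\tag{9}$$

where the long bar is complex conjugation of functions. Then $\beta$ is analytic and $\beta(0)=0$. By (8),

$$\langle\beta(z),\beta(w)\rangle=1-(1-z\bar w)K_w(z),$$

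and this also holds when $z$ or $w$ is $0$, since both sides vanish. Taking $z=w$ gives $\|\beta(z)\|\le1$. So $\beta$ is a symbol, and by Step 1 we may assume $B=\beta$.

### Step 4. Counting

By (7) and (9), $\overline{\beta(w)}=\bar w\,A^{-1/2}JK_w$. The kernels $K_w$ with $w\ne0$ span a dense subspace of $\mathcal H$. Hence

$$\operatorname{rank}B=\dim\operatorname{span}\{JK_w:w\ne0\}=\operatorname{rank}J=n.$$

It remains to show that $\deg B\le n$. This is trivial if $n=\infty$, and also if $n=0$, when $\beta=0$. Otherwise $A$ and $M$ are $n\times n$ matrices, and

$$(A-\bar zM)^{-1}=\frac{\operatorname{adj}(A-\bar zM)}{\det(A-\bar zM)}.$$

As polynomials in $\bar z$, the numerator has degree at most $n-1$ and the denominator has degree at most $n$. By (9), $\beta$ is rational of degree at most $n$.

Together with (3) and (5), this proves (2), and with it Theorem 1. ∎

The proof did not use the existence of a symbol. Formula (9) constructs one for every $\mu$.

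## 3. Computing the symbol

For finitely atomic $\mu$, the matrix $A$ in (9) can be found directly from the atoms and their masses. Write $1\otimes1$ for the operator $f\mapsto\langle f,1\rangle1$.

**Proposition 2.** *Let $1\le n<\infty$. For operators $X\ge I$ on $L^2(\mu)$ put*

$$\Phi(X)=I+1\otimes1+M(I-X^{-1})M^*.$$

*Then $A$ is the only solution $X\ge I$ of $\Phi(X)=X$, and the iterates $\Phi^k(I)$ converge to $A$ geometrically.*

*Proof.* We have $\mathcal H=\mathbb C1\oplus T\mathcal H$, so $I=1\otimes1+T(T^*T)^{-1}T^*$ on $\mathcal H$. Multiply by $J$ on the left and by $J^*$ on the right. Since $JT=MJ$ and $J(I+J^*J)^{-1}=A^{-1}J$, we get

$$A-I=1\otimes1+M(I-A^{-1})M^*.$$

Thus $\Phi(A)=A$. If $X\ge I$, then $\Phi(X)\ge I$ and

$$\|\Phi(X)-A\|=\|MA^{-1}(X-A)X^{-1}M^*\|\le\|A^{-1}\|\,\|X-A\|.$$

By (5), $J$ is onto. So $JJ^*$ is positive definite and $\|A^{-1}\|<1$. Both claims follow. ∎

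Matrix equations of this type are classical in spectral factorization; see [ERR].

**Example.** Let $\mu=\delta_1+\delta_0$. Then $M=\operatorname{diag}(1,0)$, and one checks that

$$A=\begin{pmatrix}5/2&1\\1&2\end{pmatrix},\qquad y_w=\frac1{4-2\bar w}\begin{pmatrix}1\\3/2-\bar w\end{pmatrix}.$$

By (8),

$$\langle B(z),B(w)\rangle=\frac{z\bar w\,\bigl(\tfrac52-z-\bar w+\tfrac12z\bar w\bigr)}{(2-z)(2-\bar w)},$$

in agreement with [LR, Example 3.4].

## Appendix. The two companion theorems

### A. Discrete measures

**Theorem 3** ([LR, Theorem 1.2]). *Let $B(0)=0$, and suppose that $\mathcal H[B]$ is shift invariant and that the polynomials are dense in it. Let $\Delta$ be the defect operator of its shift. Let $\mu=\sum_ic_i\delta_{\lambda_i}$, with $c_i>0$ and distinct $\lambda_i\in\overline{\mathbb D}$. The following are equivalent:*

1. *$\mu$ is finite and $\mathcal H[B]=\mathcal D(\mu)$;*
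2. *the kernels $K^B_{\lambda_i}$ exist and $\Delta=\sum_ic_iK^B_{\lambda_i}\otimes K^B_{\lambda_i}$ in the strong operator topology.*

*Proof.* Assume the first condition. Evaluation at each atom is bounded because $J$ is. The formula for $\Delta=J^*J$ follows by expanding in the orthonormal basis of $L^2(\mu)$ formed by the normalized indicators of the atoms.

Assume the second condition. Then $\sum c_i=\langle\Delta1,1\rangle<\infty$. In both spaces,

$$\|c+zp\|^2=|c|^2+\|p\|^2+\int|p|^2\,d\mu$$

for all constants $c$ and polynomials $p$. By induction on the degree, the two norms agree on polynomials. The polynomials are dense in $\mathcal H[B]$ by hypothesis and in $\mathcal D(\mu)$ by [Al]. So the two reproducing kernel spaces coincide. ∎

### B. Higher order isometries of rank one

An operator $T$ is an *$n$-isometry* if $\sum_{t=0}^n(-1)^{n-t}\binom ntT^{*t}T^t=0$. It is *strict* if $n$ is the least such integer.

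Let $\vec\mu=(\frac{|dz|}{2\pi},\mu_1,\dots,\mu_{n-1})$, where the $\mu_i$ are real distributions on $\mathbb T$ with harmonic extensions

$$U_i(z)=\sum_{k\ge0}\hat\mu_i(k)z^k+\sum_{k\ge1}\hat\mu_i(-k)\bar z^k.$$

For analytic $f\in C^\infty(\overline{\mathbb D})$ put

$$\|f\|_{\vec\mu}^2=\|f\|_{H^2}^2+\sum_{i=1}^{n-1}\lim_{r\to1^-}\frac1{\pi\, i!\,(i-1)!}\int_{r\mathbb D}|f^{(i)}|^2\,U_i\,(1-|z|^2)^{i-1}\,dx\,dy.\tag{10}$$

The tuple is *normalized allowable* if $0\le\|zf\|^2_{\vec\mu}\le C\|f\|^2_{\vec\mu}$ for some $C>0$ and all such $f$. The associated completion is $\mathcal D_{\vec\mu}$.

Given $m\ge1$, $\lambda\in\mathbb T$, and $p(z)=\sum_{j<m}c_jz^j$ with $p(\lambda)\ne0$, put

$$F(x)=\sum_{j<m}c_j\lambda^j\binom{x+j}{m-1}.$$

For $k\ge0$ and $1\le i\le2m-1$ define

$$\hat\mu_i(k)=\overline{\hat\mu_i(-k)}=\bar\lambda^k\sum_{l=0}^{i-1}(-1)^{i-1-l}\binom{i-1}{l}F(l)\overline{F(l+k)}.\tag{11}$$

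Expanding $F$ gives the formula in [LR].

**Theorem 4** ([LR, Theorem 1.5]). *Let $b\ne0$ be a scalar Schur function with $b(0)=0$ and $\log(1-|b|^2)\in L^1(\mathbb T)$. If the shift on $\mathcal H(b)$ is a strict $n$-isometry, then $n=2m$ and $\mathcal H(b)=\mathcal D_{\vec\mu}$ for a tuple (11). Conversely, every tuple (11) is normalized allowable, and $\mathcal D_{\vec\mu}=\mathcal H(b)$ for some such $b$.*

The case $b=0$, which gives $H^2$ and $n=1$, is tacitly excluded in [LR].

*Proof.* Let $a$ be the outer function with $a(0)>0$ and $|a|^2+|b|^2=1$ a.e. on $\mathbb T$. We use the following classical facts [Sa1, Chapter IV]. The shift is bounded on $\mathcal H(b)$, and the polynomials are dense. Moreover $\|f\|_b^2=\|f\|_{H^2}^2+\|f^+\|_{H^2}^2$, where $f^+\in H^2$ solves the Toeplitz equation $T_{\bar a}f^+=T_{\bar b}f$.

Write $b/a=\sum_{l\ge0}\bar s_lz^{l+1}$. Then $(z^j)^+=\sum_{l<j}s_lz^{j-1-l}$, so for $j,k\ge0$,

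$$\langle z^j,z^{j+k}\rangle_b=\delta_{k,0}+\sum_{l<j}R_k(l),\qquad R_k(l):=s_l\bar s_{l+k}.\tag{12}$$

Taking $n$-th differences in $j$ shows that the shift is an $n$-isometry exactly when every $R_k$ is a polynomial in $l$ of degree at most $n-2$.

*The sequence $(s_l)$.* Suppose the shift is a strict $n$-isometry. Since $b\neq0$, the polynomial $R_0$ is nonzero, so $s_l\ne0$ for large $l$. The polynomials $R_0,\dots,R_{n-1}$ are linearly dependent. Dividing a dependence relation by $s_l$ shows that $(s_l)$ eventually satisfies a linear recurrence with constant coefficients. Thus, for large $l$,

$$s_l=\sum_t\lambda_t^{\,l}F_t(l),$$

a finite sum with distinct nonzero $\lambda_t$ and nonzero polynomials $F_t$.

Insert this in the identity $R_0(l)s_{l+1}=\overline{R_1(l)}s_l$. By uniqueness of such expansions,

$$\lambda_tR_0(l)F_t(l+1)=\overline{R_1(l)}F_t(l)$$

for each $t$. So every $\lambda_t$ equals $\lim_{l\to\infty}\overline{R_1(l)}/R_0(l)$, and the sum has just one term, $\lambda^lF(l)$. Since $|s_l|^2$ is a nonzero polynomial, $|\lambda|=1$.

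The polynomial identity $R_k(l)=\bar\lambda^kF(l)\overline{F(l+k)}$ now holds for large $l$, and hence for all $l\ge0$. Put $m=\deg F+1$. Every $R_k$ has degree exactly $2m-2$, so strictness gives $n=2m$.

The polynomials $\binom{x+j}{m-1}$, $0\le j<m$, form a basis of the polynomials of degree less than $m$. Indeed, their values at $x=0,\dots,m-1$ form an antitriangular matrix with ones on the antidiagonal. So $F$ arises from some $p$ as above. Its leading coefficient is $p(\lambda)/(m-1)!$, so $p(\lambda)\ne0$.

*Every pair $(\lambda,p)$ occurs.* Given $\lambda$ and $p$, the polynomial $F$ has degree $m-1$. Put $s_l=\lambda^lF(l)$. Then

$$\sum_{l\ge0}\bar s_lz^{l+1}=\frac{u(z)}{(1-\bar\lambda z)^m}$$

for a polynomial $u$ with $u(0)=0$ and $u(\lambda)\ne0$. By the Fejér–Riesz theorem, there is a polynomial $q$ without zeros in $\overline{\mathbb D}$ such that $q(0)>0$ and $|q|^2=|u|^2+|1-\bar\lambda z|^{2m}$ on $\mathbb T$. Take $b=u/q$. Then $a=(1-\bar\lambda z)^m/q$, and again $R_k(l)=\bar\lambda^kF(l)\overline{F(l+k)}$.

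*The norms agree.* In either direction, (11) says that $\hat\mu_i(k)$ is the $(i-1)$-st difference of $R_k$ at $0$. Newton's interpolation formula turns (12) into

$$\langle z^j,z^{j+k}\rangle_b=\delta_{k,0}+\sum_{i=1}^{2m-1}\binom ji\hat\mu_i(k).$$

On the other hand, the polarized $i$-th term of (10), evaluated at $(z^j,z^{j+k})$, vanishes for $j<i$. For $j\ge i$ it equals

$$\frac{\hat\mu_i(k)}{i!\,(i-1)!}\cdot\frac{j!\,(j+k)!}{(j-i)!\,(j+k-i)!}\int_0^1t^{j+k-i}(1-t)^{i-1}\,dt=\binom ji\hat\mu_i(k).$$

So the two forms agree on polynomials.

These matrix entries grow at most polynomially, and they dominate in modulus the corresponding integrals over $r\mathbb D$. An analytic $f\in C^\infty(\overline{\mathbb D})$ has rapidly decreasing Taylor coefficients. Hence its Taylor series converges in $\mathcal H(b)$, and $\|f\|_b^2=\|f\|_{\vec\mu}^2$ by dominated convergence. Boundedness of the shift on $\mathcal H(b)$ shows that $\vec\mu$ is normalized allowable, and density of the polynomials gives $\mathcal D_{\vec\mu}=\mathcal H(b)$. ∎
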